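\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\newenvironment{proof}[1][Proof]{\noindent{\textbf{#1}\ \ }}{\hfill$\Box$\bigskip}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\oG}{\overline{G}}
\newcommand{\oA}{\overline{A}}
\newcommand{\om}{\overline{\mu}}
\newcommand{\jj}{\mathbf{j}}

\begin{document}

\title{Maximum positive square energy of graphs and their complements}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For a graph $G$, let $s^{+}(G)$ be the sum of the squares of its positive adjacency eigenvalues. We determine, for every $n$, the maximum of
\[
\sqrt{s^{+}(G)}+\sqrt{s^{+}(\oG)}
\]
over the graphs $G$ of order $n$. It equals $(4n-5)/3+O(1/n)$, and is attained only when $G$ or $\oG$ is the join of a clique of order $q$ and an independent set, where $(n-2)/3\leq q\leq(n+1)/3$. This proves a conjecture of Elphick and Aouchiche from 2016, and strengthens the theorems of Terpai and of Cheng and Weng on the spectral radius.

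The proof pairs the eigenvalues of $G$ and $\oG$ by Weyl's inequalities, as Nikiforov and Yuan did for the trace norm. The last section extends the result to nonnegative matrices and to all exponents $p\geq2$.
\end{abstract}

\section{Introduction and main results}

This paper is about how large the positive parts of the spectra of a graph and of its complement can be at the same time. Let $\mu_{1}(G)\geq\cdots\geq\mu_{n}(G)$ be the adjacency eigenvalues of a graph $G$ of order $n$. The \emph{positive square energy} $s^{+}(G)$ is the sum of the squares of the positive ones. It was introduced by Wocjan and Elphick \cite{WoEl13}, and several classical upper bounds on $\mu_{1}(G)$ have since been shown to hold for the larger quantity $\sqrt{s^{+}(G)}$; see \cite{ElAo17,LTZ26}.

A well-studied problem about $\mu_{1}$ is to maximize $\mu_{1}(G)+\mu_{1}(\oG)$, where $\oG$ is the complement of $G$. Nikiforov \cite{Nik07} conjectured that the maximum is $4n/3+O(1)$. Csikv\'{a}ri \cite{Csi09} obtained the bound $(1+\sqrt{3})n/2-1$, and Terpai \cite{Ter11} proved the conjecture with the bound $4n/3-1$. A short proof of Terpai's theorem was recently given by Agarwal et al.\ \cite{Aga26}. The exact maximum, predicted in \cite{Aou08}, was found by Liu \cite{Liu24} for large $n$ and by Cheng and Weng \cite{ChWe25} for all $n$.

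To state it, write $CS_{n,q}$ for the \emph{complete split graph}, that is, the join of $K_{q}$ and an independent set of size $n-q$, where $0\leq q\leq n-1$. The maximum is attained by $CS_{n,\lfloor n/3\rfloor}$ and equals
\[
F(n)=\frac{4n-5}{3}+
\begin{cases}
\frac{1}{6}\bigl(\sqrt{(3n-1)^{2}+8}-(3n-1)\bigr), & n\equiv0\pmod 3,\\[2pt]
\frac{1}{6}\bigl(\sqrt{(3n-2)^{2}+8}-(3n-2)\bigr), & n\equiv1\pmod 3,\\[2pt]
0, & n\equiv2\pmod 3.
\end{cases}
\]
Neither a complete split graph nor its complement has a second positive eigenvalue. This led Elphick and Aouchiche \cite[Conjecture 3]{ElAo17} to the following conjecture:\medskip

\emph{The maximum of $\sqrt{s^{+}(G)}+\sqrt{s^{+}(\oG)}$ over the graphs of order $n$ is also $F(n)$. In particular, this sum never exceeds $4n/3-1$.}\medskip

They proved the upper bound $\sqrt{2}\,n$, and improved it to $\sqrt{2}(n-1)$ assuming the square energy conjecture, which is now a theorem of Liu, Tang and Zhang \cite{LTZ26}. To our knowledge, the coefficient $\sqrt{2}$ has not been lowered. One obstacle, pointed out in \cite{ElAo17}, is that no analogue for $s^{+}$ is known of the Kelmans transformation used in \cite{Csi09,Ter11}. Another is that very different graphs come close to the bound: some threshold graphs with many positive eigenvalues give about $1.320n$ (see Section \ref{FE}).

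We prove the conjecture for every order and find the extremal graphs.

\begin{theorem}\label{mth}
If $G$ is a graph of order $n\geq2$, then
\begin{equation}\label{main}
\sqrt{s^{+}(G)}+\sqrt{s^{+}(\oG)}\leq F(n).
\end{equation}
Equality holds if and only if $G$ or $\oG$ is $CS_{n,q}$ with $(n-2)/3\leq q\leq(n+1)/3$. Moreover, if neither $G$ nor $\oG$ is a complete split graph, then the left side of (\ref{main}) is less than $(4n-5)/3$.
\end{theorem}

Since $\mu_{1}(G)\leq\sqrt{s^{+}(G)}$, this contains the results of \cite{Ter11,Liu24,ChWe25} quoted above. They are not used in the proof.

Our method comes from the work of Nikiforov and Yuan \cite{NiYu13} on the sum of the trace norms of $G$ and $\oG$. They shift both adjacency matrices by $\frac{1}{2}I$, pair the eigenvalues by Weyl's inequalities, count the pairs in which both members are negative, and bring in the sum of the squares of all eigenvalues. We follow this plan, but regard each pair as an interval, and add information about the sum of the cubes.\medskip

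Let us fix some notation. We write $I$, $J$ and $\jj$ for the identity matrix, the all-ones matrix and the all-ones vector. The adjacency matrices of $G$ and $\oG$ are $A$ and $\oA=J-I-A$, their eigenvalues are $\mu_{k}$ and $\om_{k}$, and their row sums are $d_{i}$ and $\overline{d}_{i}$. Set
\[
a=\mu_{1},\qquad b=\om_{1},\qquad\rho=a+b+1,\qquad g=\rho-n,\qquad D=ab-\rho g.
\]
The largest eigenvalue is at least the average degree, so $g\geq0$. Let $S_{1}(G)$ be the sum, and $S_{2}(G)$ the sum of the squares, of the positive numbers among $\mu_{2},\ldots,\mu_{n}$. Finally, set
\[
\sigma=S_{1}(G)+S_{1}(\oG),\qquad w=S_{2}(G)+S_{2}(\oG),\qquad\beta=\max\{\mu_{2},\om_{2}\}.
\]

The number $D$ is nonnegative and vanishes for complete split graphs. Theorem \ref{mth} will be deduced from the following inequality, which shows that $D$ controls all the remaining positive eigenvalues of both graphs.

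\begin{theorem}\label{th2}
If $G$ is a graph of order $n\geq4$, and neither $G$ nor $\oG$ is a complete split graph, then
\[
4D>3w+1+\min\left\{3,\frac{3w}{\rho-1}\right\}.
\]
\end{theorem}

Two auxiliary results are needed. The first supplies the information about cubes.

\begin{theorem}\label{th3}
Every graph satisfies $D\geq0$ and
\begin{equation}\label{deg}
\sum_{i=1}^{n}d_{i}\overline{d}_{i}\geq\rho(g^{2}+g+D)-\frac{D^{2}}{\rho}.
\end{equation}
\end{theorem}

The inequality $D\geq0$ is the version for simple graphs of an inequality in the Perron vector argument of Agarwal et al.\ \cite{Aga26}. The addition here is (\ref{deg}).

The second result concerns the parameter on which the proof in \cite{NiYu13} turns. Let $h$ be the number of $k\in\{2,\ldots,n\}$ such that $\mu_{k}<0$ and $\om_{n-k+2}<0$. It is the same for $G$ and $\oG$. We show that such pairs force positive eigenvalues in both graphs. Put $\theta=(\sqrt{5}-1)/2$.

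\begin{theorem}\label{th4}
If $h\geq1$ and $\nu=(h+3)/4$, then
\[
S_{1}(G)\geq\theta\nu\qquad\text{and}\qquad S_{2}(G)\geq\theta^{2}\nu,
\]
and the same holds for $\oG$.
\end{theorem}

\section{Proofs of Theorems \ref{th3}, \ref{th4}, \ref{th2} and \ref{mth}}

The argument has two main steps. First, the Weyl pairs define a step function on $(0,\infty)$. Its integral is $g$, its first moment relates $D$ to $w$, and its second moment is bounded below by Theorem \ref{th3}. Second, we compare this function with an explicit one, from which it differs with at most two sign changes.

We use Weyl's inequalities for $A+\oA=J-I$ in the form
\begin{align}
\mu_{k}+\om_{n-k+2}&\leq-1\qquad(2\leq k\leq n),\label{W1}\\
\mu_{k}+\om_{n-k+1}&\geq-1\qquad(1\leq k\leq n).\label{W2}
\end{align}
Let $\Lambda$ be the list $\mu_{2},\ldots,\mu_{n},\om_{2},\ldots,\om_{n}$. By (\ref{W1}), each pair $(\mu_{k},\om_{n-k+2})$ has at most one nonnegative member. Hence $\Lambda$ has exactly $n-1-h$ nonnegative members. We also record the identities
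\begin{align}
a(a+1)+b(b+1)&=\rho(\rho-1)-2ab,\label{id1}\\
4D&=\rho(\rho-4g-2)+1-(a-b)^{2}.\label{id2}
\end{align}

\begin{proof}[Proof of Theorem \ref{th3}]
Let $x$ and $y$ be nonnegative eigenvectors of $A$ and $\oA$ to $a$ and $b$, each with entries summing to $1$. Then
\[
1=\langle Jx,y\rangle=\langle(A+I+\oA)x,y\rangle=\rho\langle x,y\rangle.
\]
The vectors
\[
u=\oA x=\jj-(a+1)x,\qquad v=Ay=\jj-(b+1)y
\]
are nonnegative. Since $(a+1)(b+1)=ab+\rho$, we have
\[
\langle u,v\rangle=n-(\rho+1)+\frac{ab+\rho}{\rho}=\frac{D}{\rho},
\]
and so $D\geq0$.

Next, $A\jj=a(a+1)x+Au$ and $\oA\jj=b(b+1)y+\oA v$. Take the inner product of these two vectors, noting that $\langle x,\oA v\rangle=\langle Au,y\rangle=\langle u,v\rangle$ and $\langle Au,\oA v\rangle\geq0$. In view of (\ref{id1}),
\[
\rho\sum_{i}d_{i}\overline{d}_{i}\geq ab(ab+\rho)+\bigl(\rho(\rho-1)-2ab\bigr)D.
\]
Substituting $ab=\rho g+D$, the right side becomes $\rho^{2}(g^{2}+g+D)-D^{2}$.
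\end{proof}

\begin{proof}[Proof of Theorem \ref{th4}]
For a graph $H$, let $\pi(H)$ be the total number of nonnegative eigenvalues of $H$ and $\overline{H}$. Thus $\pi(G)=n+1-h$. By interlacing, $\pi$ does not increase on passing to an induced subgraph.

We first claim that $\pi(H)\geq m+1$ if $H$ has order $m\geq1$ and no induced path $P_{4}$. (This is closely related to the absence of eigenvalues of such graphs in $(-1,0)$; see \cite{MoTr16,Gho16}.) The case $m=1$ is clear. If $m\geq2$, then $H$ has two vertices $u,v$ with the same neighbors outside $\{u,v\}$; see \cite{CLS81}. Passing to $\overline{H}$ if necessary, assume that $u$ and $v$ are nonadjacent. Then the adjacency matrix of $H$ is congruent to that of $H-v$ bordered by a zero row and column. So $H$ has one more nonnegative eigenvalue than $H-v$. Hence $\pi(H)\geq\pi(H-v)+1$, and the claim follows by induction.

Let $\mathcal{Q}$ be the family of vertex sets inducing $P_{4}$ in $G$, and call a vertex set a \emph{cover} if it meets every member of $\mathcal{Q}$. If $C$ is an inclusion-minimal cover, then $C\neq V(G)$, and
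\[
n+1-h=\pi(G)\geq\pi(G-C)\geq n-|C|+1.
\]
Hence $|C|\geq h\geq1$.

The next step is a known rounding estimate for fractional covers (see \cite{Fur88} for this subject), and we include its proof. Let $f\geq0$ be a function on $V(G)$ whose sum over each $Q\in\mathcal{Q}$ is at least $1$. The vertices with $f\geq1/4$ form a cover, which contains a minimal cover $C$. By minimality, some $Q\in\mathcal{Q}$ meets $C$ in exactly one vertex. So the total sum of $f$ is at least $1+(|C|-1)/4\geq\nu$. By linear programming duality, there are weights $y_{Q}\geq0$ such that
\[
\sum_{Q\in\mathcal{Q}}y_{Q}=\nu\qquad\text{and}\qquad\sum_{Q\ni v}y_{Q}\leq1\quad\text{for every vertex }v.
\]

Let $u_{1},\ldots,u_{n}$ be orthonormal eigenvectors of $A$ to $\mu_{1},\ldots,\mu_{n}$. Since $\mu_{2}(P_{4})=\theta$, for each $Q\in\mathcal{Q}$ there is a unit vector $z_{Q}$, supported on $Q$ and orthogonal to $u_{1}$, with $\langle Az_{Q},z_{Q}\rangle\geq\theta$. Set
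\[
\zeta_{i}=\sum_{Q}y_{Q}\langle z_{Q},u_{i}\rangle^{2}.
\]
Then $\zeta_{1}=0$, $\sum_{i}\zeta_{i}=\nu$ and $\sum_{i}\zeta_{i}\mu_{i}\geq\theta\nu$. Also, by the Cauchy--Schwarz inequality,
\[
0\leq\zeta_{i}\leq\sum_{Q}y_{Q}\sum_{v\in Q}u_{i}(v)^{2}\leq1.
\]
Dropping the terms with $\mu_{i}\leq0$, we get $\theta\nu\leq S_{1}(G)$. Since $\sum_{i}\zeta_{i}^{2}\leq\nu$, we also get $\theta\nu\leq\sqrt{\nu S_{2}(G)}$. The same argument applies to $\oG$.
\end{proof}

We shall need the following quantitative form of a theorem of Smith \cite{Smi70}. The \emph{paw} is a triangle with a pendant edge.

\begin{lemma}\label{paw}
If neither $G$ nor $\oG$ is a complete split graph, then $\beta>0.3$.
\end{lemma}

\begin{proof}
We may assume that $G$ is connected. If $G$ is complete multipartite, then two of its parts have at least two vertices. So $\oG$ contains an induced $2K_{2}$, and $\om_{2}\geq1$.

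Otherwise $G$ has an edge $uv$ and a vertex adjacent to neither $u$ nor $v$. A shortest path from this vertex to $\{u,v\}$ yields an induced $P_{4}$ or an induced paw. Now $\mu_{2}(P_{4})=\theta$, and the second eigenvalue of the paw is the root of $x^{3}-x^{2}-3x+1$ in $(0.3,1)$. Interlacing completes the proof.
\end{proof}

We now define the step function. By (\ref{W1}), the sets
\[
I_{k}=\left[\mu_{k}+\tfrac{1}{2},\ -\om_{n-k+2}-\tfrac{1}{2}\right]\qquad(2\leq k\leq n)
\]
are intervals, possibly single points. By (\ref{W2}), the right end of $I_{k+1}$ does not exceed the left end of $I_{k}$. For $t>0$, let $\chi(t)\in\{0,1,2\}$ be the number of points among $t,-t$ that lie in $\bigcup_{k}I_{k}$. Writing $\mathbf{1}_{X}$ for the indicator function of $X$, set
\[
\omega=\chi-\mathbf{1}_{[1/2,\,g+1/2]},\qquad L=-4\int t\,\omega(t)\,dt.
\]
Integrals without limits are taken over $(0,\infty)$. The intervals $I_{k}$ are the gaps of Krein's spectral shift function for the rank one perturbation $J$, but no theory of that function is needed.

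\begin{lemma}\label{mom}
Every graph of order $n\geq2$ satisfies
\begin{align}
\int\omega(t)\,dt&=0,\label{m0}\\
L&\geq4w+4\sigma-h-4D,\label{m1}\\
\int t^{2}\omega(t)\,dt&\geq-D^{2}/\rho.\label{m2}
\end{align}
\end{lemma}

\begin{proof}
If $f$ is an even continuous function with odd antiderivative $\Phi$, then
\begin{equation}\label{tr}
\int f(t)\chi(t)\,dt=\sum_{k=2}^{n}\int_{I_{k}}f(t)\,dt=-\sum_{\lambda\in\Lambda}\Phi\left(\lambda+\tfrac{1}{2}\right).
\end{equation}
For $f=1$, the right side is $a+b-(n-1)=g$, as $\tr A=\tr\oA=0$. This proves (\ref{m0}).

Since $\tr A^{2}+\tr\oA^{2}=n(n-1)$, identity (\ref{id1}) gives
\[
\sum_{\lambda\in\Lambda}\lambda(\lambda+1)=n(n-1)-\rho(\rho-1)+2ab=g^{2}+g+2D.
\]
Taking $f(t)=2|t|$ in (\ref{tr}), we find that
\begin{align*}
\int2t\chi(t)\,dt&\leq\sum_{\lambda\in\Lambda}\left(\lambda+\tfrac{1}{2}\right)^{2}-2\sum_{\lambda\in\Lambda,\ \lambda\geq0}\left(\lambda+\tfrac{1}{2}\right)^{2}\\
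&=g^{2}+g+2D+\frac{n-1}{2}-2\left(w+\sigma+\frac{n-1-h}{4}\right).
\end{align*}
As $\int_{1/2}^{g+1/2}2t\,dt=g^{2}+g$, inequality (\ref{m1}) follows.

Finally, let $B=A+\frac{1}{2}I$ and $\overline{B}=J-B=\oA+\frac{1}{2}I$. Expanding $(J-B)^{3}$, we obtain a form of Goodman's identity:
\[
\tr B^{3}+\tr\overline{B}^{3}=n^{3}-3\langle B\jj,\overline{B}\jj\rangle=\left(n-\tfrac{1}{2}\right)^{3}+\tfrac{1}{8}-3\sum_{i}d_{i}\overline{d}_{i}.
\]
Also, $(a+\frac{1}{2})^{3}+(b+\frac{1}{2})^{3}=(\rho-\frac{1}{2})^{3}+\frac{1}{8}-3\rho ab$. Hence (\ref{tr}) and (\ref{deg}) give
\begin{align*}
\int3t^{2}\chi(t)\,dt&=\left(\rho-\tfrac{1}{2}\right)^{3}-\left(n-\tfrac{1}{2}\right)^{3}-3\rho ab+3\sum_{i}d_{i}\overline{d}_{i}\\
&\geq\left(\rho-\tfrac{1}{2}\right)^{3}-\left(\rho-\tfrac{1}{2}-g\right)^{3}-3\rho^{2}g+3\rho g(g+1)-\frac{3D^{2}}{\rho}\\
&=\left(g+\tfrac{1}{2}\right)^{3}-\tfrac{1}{8}-\frac{3D^{2}}{\rho},
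\end{align*}
which is (\ref{m2}).
\end{proof}

The next lemma bounds $L$ from above. It uses the sign change argument that is classical in the Markov moment problem \cite{KrNu77}. Define $e$, $\ell(z)$ and $\kappa(z)$ by
\[
\begin{array}{llll}
e=1/2,\quad&\ell(z)=z^{2},&\kappa(z)=z^{2}(z+1),\quad&\text{if }h=0;\\[3pt]
e=0,&\ell(z)=z(z+2),\quad&\kappa(z)=z(z+1)^{2},&\text{if }h\geq1.
\end{array}
\]

\begin{lemma}\label{cmp}
We have $L\leq\ell(g)$. Moreover, let $z>0$ satisfy $z\geq\beta$ and $c:=e+z/2\leq g+1/2$. Then there is a $T$ with $0<T\leq\max\{z+1/2,(n-1)/2\}$ such that
\begin{equation}\label{key}
(T+c)\bigl(\ell(z)-L\bigr)\geq\kappa(z)-\frac{4D^{2}}{\rho}.
\end{equation}
\end{lemma}

\begin{proof}
If $h=0$, then every $I_{k}$ lies in $[1/2,\infty)$ or in $(-\infty,-1/2]$. So in either case $\chi$ vanishes on $(0,e)$. For $z\geq0$, let
\[
\omega_{z}=2\cdot\mathbf{1}_{[e,\,e+z/2]}-\mathbf{1}_{[1/2,\,z+1/2]}.
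\]
Direct integration gives
\begin{equation}\label{model}
\int\omega_{z}\,dt=0,\qquad-4\int t\,\omega_{z}\,dt=\ell(z),\qquad-4\int t^{2}\omega_{z}\,dt=\kappa(z).
\end{equation}
Among the functions on $[e,\infty)$ with values in $[0,2]$ and integral $g$, the first moment is smallest for $2\cdot\mathbf{1}_{[e,\,e+g/2]}$. Hence $L\leq\ell(g)$.

Now let $z$ be as in the statement. Let $T$ be the largest of $z+1/2$ and all $t$ with $\chi(t)>0$. We have $\mu_{1}^{2}+\mu_{n}^{2}\leq\tr A^{2}\leq n\mu_{1}$, so $|\mu_{n}|\leq n/2$, and likewise $|\om_{n}|\leq n/2$. This gives the stated bound on $T$.

We check the sign of $\omega-\omega_{z}$, ignoring finitely many points.
\begin{itemize}
\item On $(0,e)$, both functions vanish.
\item On $(e,c)$, we have $\omega-\omega_{z}=\chi-2\leq0$, because $c\leq\min\{g,z\}+1/2$.
\item On $(c,z+1/2)$, we have $\omega-\omega_{z}\geq\chi\geq0$.
\item Let $z+1/2<t<T$. Some $I_{k}$ contains $T$ or $-T$. Its left end is at most $\beta+1/2<t$, and its right end is at least $-\beta-1/2>-t$. So $I_{k}$ contains $t$ or $-t$. Hence $\chi(t)\geq1$ and $\omega(t)\geq0=\omega_{z}(t)$.
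\item On $(T,\infty)$, we have $\omega\leq0=\omega_{z}$.
\end{itemize}
Therefore
\[
\int(t-c)(T-t)(\omega-\omega_{z})\,dt\geq0.
\]
Expanding and using (\ref{m0}), (\ref{m2}) and (\ref{model}), we obtain (\ref{key}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}]
Set $\psi=\min\{3,3w/(\rho-1)\}$, and assume for a contradiction that
\begin{equation}\label{ass}
4D\leq3w+1+\psi.
\end{equation}
Since $\rho\geq n\geq4$, we have $\psi\leq w$, and so $4D\leq4w+1$. By (\ref{m1}) and (\ref{ass}),
\begin{equation}\label{Llow}
L\geq w+4\sigma-h-1-\psi.
\end{equation}
By (\ref{id2}) and $D\geq0$,
\begin{equation}\label{rho}
\rho\geq4g+2+\frac{4D-1}{\rho}\geq4g+\frac{7}{4}.
\end{equation}
Lemma \ref{paw} gives $\sigma\geq\beta>0.3$.

Suppose that $z\geq\beta$ and $\ell(z)\leq L$. Then $z\leq g$ by the first part of Lemma \ref{cmp}, and so the second part applies and gives $\kappa(z)\leq4D^{2}/\rho$. Together with (\ref{rho}), this shows that
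\begin{equation}\label{star}
z\geq\beta\ \text{ and }\ \ell(z)\leq L\quad\text{imply}\quad(16z+7)\kappa(z)\leq(4D)^{2}\leq(4w+1)^{2}.
\end{equation}

\emph{Let first $h=0$.} Since $\sigma>0.3$, we have $\psi\leq\min\{3,\sigma^{2}\}\leq4\sigma-1$. So (\ref{Llow}) gives $L\geq w\geq\beta^{2}$. Using $\psi\leq w$ instead, it gives $L\geq4\sigma-1>0.2$. Thus $z=\sqrt{L}$ satisfies $z\geq\beta$, $z>0.4$ and $w\leq z^{2}$. By (\ref{star}),
\[
(16z+7)z^{2}(z+1)\leq(4z^{2}+1)^{2},
\]
that is, $23z^{3}\leq z^{2}+1$. This is false for $z>0.4$.\medskip

\emph{Let now $h\geq1$.} Set $\nu=(h+3)/4$ and $M=\max\{S_{1}(G),S_{1}(\oG)\}$. By Theorem \ref{th4}, $\sigma\geq M+\theta\nu$ and $\nu\leq M/\theta$. Also $w\leq2M^{2}$. Hence
\[
4\sigma-h-3=4\sigma-4\nu\geq4\left(2-\frac{1}{\theta}\right)M>\sqrt{2}\,M\geq\sqrt{w}.
\]
Define $z>0$ by
\begin{equation}\label{defz}
\ell(z)=z(z+2)=w+4\sigma-h-3.
\end{equation}
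Then $z(z+2)>w+\sqrt{w}$. This forces
\begin{equation}\label{wz}
w\leq z(z+1),
\end{equation}
for otherwise $\sqrt{w}>z$ and $w+\sqrt{w}>z(z+2)$. It also forces $z>1/2$, since $w\geq2\theta^{2}>3/4$.

Next we show that $z\geq\beta$. By symmetry, assume that $\beta=\mu_{2}$. By Theorem \ref{th4},
\[
(w-\beta^{2})+(4\sigma-2\beta)\geq S_{2}(\oG)+2S_{1}(G)+4S_{1}(\oG)\geq(\theta^{2}+6\theta)\nu>4\nu.
\]
Thus $z(z+2)>\beta(\beta+2)$, as required.

If $\ell(z)\leq L$, then (\ref{star}) and (\ref{wz}) give
\[
(16z+7)z(z+1)^{2}\leq(2z+1)^{4},
\]
that is, $7z^{3}+6z^{2}\leq z+1$. This is false for $z>1/2$.

So $L<\ell(z)$. On the other hand, (\ref{Llow}) and (\ref{defz}) give $L\geq\ell(z)+2-\psi$. Therefore
\begin{equation}\label{close}
0<\ell(z)-L\leq1.
\end{equation}
By (\ref{m1}) and (\ref{defz}), the inequality $L<\ell(z)$ implies $4D>3w+3$. Comparing with (\ref{ass}), we see that $\psi>2$, and so
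\begin{equation}\label{wbig}
3w>2(\rho-1).
\end{equation}
Hence $4D-1>2\rho$, and (\ref{rho}) gives $\rho>4g+4$.

From (\ref{close}) and $L\leq\ell(g)$ we get $(z+1)^{2}\leq(g+1)^{2}+1$, whence $z\leq g+1/2$. Consequently, $\rho>4z+2$. Now (\ref{wz}) and (\ref{wbig}) yield $3z(z+1)>8z+2$, and so $z>2$. It follows that
\[
4D\leq3w+4\leq3z^{2}+3z+4\leq(z+1)\left(3z+\tfrac{4}{3}\right).
\]
Since $3z+\frac{4}{3}<\frac{3}{4}\rho$, we obtain
\[
\frac{4D^{2}}{\rho}\leq\frac{(z+1)^{2}(9z+4)}{16}.
\]

Apply Lemma \ref{cmp} with $c=z/2\leq g+1/2$. As $\rho>4z+2$ and $\rho\geq n$, we have
\[
T\leq\frac{\rho-1}{2}<\frac{3}{4}w\leq\frac{3}{4}z(z+1).
\]
So (\ref{key}) and (\ref{close}) give
\[
\frac{3}{4}z(z+1)+\frac{z}{2}\geq\kappa(z)-\frac{4D^{2}}{\rho}\geq\frac{(z+1)^{2}(7z-4)}{16},
\]
that is, $7z^{3}-2z^{2}-21z-4\leq0$. But this polynomial equals $2$ at $z=2$ and is increasing for $z\geq2$. This contradiction completes the proof of Theorem \ref{th2}.
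\end{proof}

\begin{proof}[Proof of Theorem \ref{mth}]
Suppose first that neither $G$ nor $\oG$ is a complete split graph. Then $n\geq4$. Write
\[
\sqrt{s^{+}(G)}=a+\varepsilon_{1},\qquad\sqrt{s^{+}(\oG)}=b+\varepsilon_{2},
\]
and set $\varepsilon=\varepsilon_{1}+\varepsilon_{2}$, $\eta=\varepsilon_{1}-\varepsilon_{2}$ and $\delta=a-b$. Then $|\eta|\leq\varepsilon$ and
\begin{equation}\label{weps}
w=2a\varepsilon_{1}+2b\varepsilon_{2}+\varepsilon_{1}^{2}+\varepsilon_{2}^{2}=(\rho-1)\varepsilon+\delta\eta+\frac{\varepsilon^{2}+\eta^{2}}{2}.
\end{equation}
Assume that $a+b+\varepsilon\geq(4n-5)/3$. Then $\rho-4g-2=4n-2-3\rho\leq3\varepsilon$, and (\ref{id2}) gives
\begin{equation}\label{Dup}
4D\leq3\rho\varepsilon+1-\delta^{2}.
\end{equation}
By (\ref{weps}), $w\geq(\rho-1)\varepsilon+\delta\eta+\eta^{2}\geq(\rho-1)\varepsilon-\delta^{2}/4$. Multiplying by $3\rho/(\rho-1)\leq4$, we get
\[
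3w+\frac{3w}{\rho-1}\geq3\rho\varepsilon-\delta^{2}.
\]
Again by (\ref{weps}),
\[
3w+3-(3\rho\varepsilon-\delta^{2})=3-3\varepsilon+\tfrac{3}{2}\varepsilon^{2}-\tfrac{3}{4}\eta^{2}+\left(\delta+\tfrac{3}{2}\eta\right)^{2}\geq\tfrac{3}{4}(\varepsilon-2)^{2}\geq0.
\]
The last two inequalities and (\ref{Dup}) contradict Theorem \ref{th2}. So the left side of (\ref{main}) is less than $(4n-5)/3\leq F(n)$.

It remains to treat $G=CS_{n,q}$. This calculation is known \cite{Aou08,ChWe25}, and we repeat it briefly. Here $w=0$, so the left side of (\ref{main}) equals $a+b=\rho-1$. We have $b=n-q-1$, and $a$ is the larger root of $x^{2}-(q-1)x-q(n-q)$. Hence $\rho$ is the larger root of
\[
f(x)=x^{2}-(n+b)x+b(b+1),
\]
whose smaller root is less than $n$. For $\rho_{0}=(4n-2)/3\geq n$ we find that
\[
f(\rho_{0})=\left(q-\frac{2n-1}{6}\right)^{2}-\frac{1}{4}.
\]
Thus $a+b\geq(4n-5)/3$ if and only if $(n-2)/3\leq q\leq(n+1)/3$. If $n\equiv2\pmod 3$, both ends of this range are integers, and both give $a+b=(4n-5)/3$. Otherwise $q=\lfloor n/3\rfloor$ is the only integer in the range, and solving for $a$ gives $a+b=F(n)$.
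\end{proof}

\section{Further extensions}\label{FE}

Like the trace norm bound of \cite{NiYu13}, Theorem \ref{mth} extends to nonnegative matrices with bounded entries. For a real symmetric matrix $A$ and $p\geq1$, let $\Vert A\Vert_{p}^{+}$ be the $\ell_{p}$-norm of the list of its positive eigenvalues. If $\Vert X\Vert_{F}$ denotes the Frobenius norm, then it is well known that
\[
\Vert A\Vert_{2}^{+}=\max\{\tr(AX):X\text{ positive semidefinite},\ \Vert X\Vert_{F}\leq1\}.
\]
So $\Vert A\Vert_{2}^{+}$ is convex in $A$, and $1$-Lipschitz with respect to the Frobenius norm.

\begin{theorem}\label{th5}
Let $p\geq2$, and let $A$ be a symmetric matrix of size $n\geq4$, with entries in $[0,1]$ and zero diagonal. Then
\[
\Vert A\Vert_{p}^{+}+\Vert J-I-A\Vert_{p}^{+}\leq F(n),
\]
with equality if and only if $A$ is the adjacency matrix of one of the extremal graphs of Theorem \ref{mth}.
\end{theorem}

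\begin{proof}
The left side is nonincreasing in $p$, and it does not depend on $p$ for the extremal graphs. So we may assume that $p=2$. The matrix $A$ is the expected adjacency matrix of the random graph in which each pair $ij$ is an edge with probability $A_{ij}$, independently of the others. The inequality follows from convexity and Theorem \ref{mth}.

If equality holds, then every graph of positive probability is extremal. If in addition $0<A_{ij}<1$ for some $i,j$, then two extremal graphs differ in a single edge. But for $n\geq4$ an extremal graph is $CS_{n,q}$ or its complement, with $1\leq q\leq n-3$. Adding an edge to such a graph creates an induced paw or $2K_{2}$, hence a second positive eigenvalue, and the new graph is not extremal. So $A$ is a $(0,1)$-matrix, and Theorem \ref{mth} applies.
\end{proof}

The range $p\geq2$ is best possible. A Paley graph of order $n$ has the eigenvalue $(\sqrt{n}-1)/2$ with multiplicity $(n-1)/2$, so for $p<2$ the maximum grows at least as fast as a constant times $n^{1/2+1/p}$.

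If the diagonal is unrestricted, the bound takes a simpler form.

\begin{corollary}
If $A$ is a symmetric matrix of size $n$ with entries in $[0,1]$, then
\[
\Vert A\Vert_{2}^{+}+\Vert J-A\Vert_{2}^{+}\leq\frac{4n}{3}.
\]
\end{corollary}

\begin{proof}
Replace each entry of $A$ by a constant $k\times k$ block. This multiplies the left side by $k$. Now set the diagonals of both matrices to zero, which changes each term by at most $\sqrt{nk}$. By Theorem \ref{th5}, for $k\geq4$ the original sum is at most $(F(nk)+2\sqrt{nk})/k$. Let $k\rightarrow\infty$.
\end{proof}

When $3$ divides $n$, equality holds for the matrix consisting of one principal block of ones of size $2n/3$, with zeros elsewhere.

We close with an example and two questions. Join distinct $i,j\in\{1,\ldots,n\}$ whenever $i+j\leq n$. The limit of these threshold graphs is the kernel $\mathbf{1}_{x+y\leq1}$ on $[0,1]^{2}$, with eigenvalues $2(-1)^{k}/((2k+1)\pi)$ for $k\geq0$, and their complements have the same limiting spectrum. Hence
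\[
\frac{\sqrt{s^{+}(G)}+\sqrt{s^{+}(\oG)}}{n}\rightarrow\frac{4}{\pi}\Bigl(\sum_{k\geq0}\frac{1}{(4k+1)^{2}}\Bigr)^{1/2}\approx1.320,
\]
while $D/w$ tends to about $0.946$. On the other hand, Theorem \ref{th2} shows that $D\geq3w/4$ for all graphs.

\begin{problem}
Find the largest constant $C$ such that $D\geq Cw$ for every graph.
\end{problem}

Theorem \ref{mth} shows that replacing $\mu_{1}$ by $\sqrt{s^{+}}$ does not change the maximum of $a+b$. It is natural to ask whether the inequality $D\geq0$ itself survives this replacement.

\begin{problem}
Let $x=\sqrt{s^{+}(G)}$ and $y=\sqrt{s^{+}(\oG)}$, where $G$ is a graph of order $n$. Is it always true that
\[
(x+y+1)(x+y+1-n)\leq xy\,?
\]
\end{problem}

\end{document}
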